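\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Bergman metrics of piecewise smooth domains]{On the Bergman metric of a pseudoconvex domain with piecewise smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$, $n>1$, be a bounded pseudoconvex domain with piecewise smooth boundary and at least one strongly pseudoconvex boundary point. We prove that if its Bergman metric is Einstein, then $\Omega$ has no corners. By the recent solution of the smooth Cheng--Yau conjecture, $\Omega$ is then biholomorphic to the ball. The underlying local obstruction also applies to unbounded domains, and requires neither strongly pseudoconvex faces nor complex independent normals. For domains with no regularity away from one point, we reduce the problem to the injectivity of a Bergman representative map.
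\end{abstract}
\maketitle

\section{Introduction}

A bounded pseudoconvex domain carries two canonical K\"ahler metrics: the Bergman metric, and the complete K\"ahler--Einstein metric of Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}. Yau \cite{Yau} asked whether they can agree only on homogeneous domains. For smoothly bounded strongly pseudoconvex domains, Cheng \cite{C} had predicted that only the ball has an Einstein Bergman metric. This was proved by Fu--Wong \cite{FW} and Nemirovski--Shafikov \cite{NS} in $\C^2$, and by Huang--Xiao \cite{HX} in general.

Strong pseudoconvexity was removed in stages. Savale--Xiao \cite{SX} treated finite type domains in $\C^2$, Hsiao--Huang--Li \cite{HHL} real analytic boundaries, and Yuan \cite{Yuan} smooth Reinhardt domains. Very recently Hsiao--Huang--Li--Shao \cite{HHLS} settled the case of all bounded pseudoconvex domains with $C^\infty$ boundary. Their paper also reports a proposed counterexample to Yau's question, due to Bakkacha, and observes that it has no strongly pseudoconvex boundary point.

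For non-smooth boundaries, the closest earlier result is that of Huang--James--Li \cite{HJL}. They show that the Bergman metric is not Einstein if the boundary has a corner at which all the faces are strongly pseudoconvex and the normals are linearly independent over $\C$. We remove both hypotheses for bounded piecewise smooth domains, and replace them locally by a much weaker one.

Write $J_\Omega$ for the Bergman canonical invariant, $\Omega^*$ for the set where the Bergman metric is defined, and
\[
c_d=\frac{(d+1)^d\pi^d}{d!}=J_{\B^d}.
\]
A \emph{corner} is a boundary point where at least two $C^2$ faces meet transversally in the real sense. It is \emph{nondegenerate} if the Levi forms of these faces have no common null vector (Definition \ref{def}).

\begin{theorem}\label{local}
Let $\Omega\subset\C^n$, $n>1$, be a possibly unbounded pseudoconvex domain with a nondegenerate corner $p$. Then there are positive integers $d_1,\dots,d_k$, with $k\ge2$ and $d_1+\dots+d_k=n$, and points $z_\nu\in\Omega^*$ tending to $p$, such that
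\[
\lim_{\nu\to\infty}J_\Omega(z_\nu)=c_{d_1}\cdots c_{d_k}\le c_1c_{n-1}<c_n .
\]
If $\partial\Omega$ also has a $C^2$ strongly pseudoconvex point, located anywhere, then the Bergman metric is not Einstein on any nonempty open subset of $\Omega^*$.
\end{theorem}

\begin{corollary}\label{oneface}
If one face through a corner $p$ of a pseudoconvex domain $\Omega\subset\C^n$, $n>1$, is strongly pseudoconvex at $p$, then the Bergman metric is not Einstein on any nonempty open subset of $\Omega^*$.
\end{corollary}

This contains the main theorem of \cite{HJL}. Nondegeneracy cannot be dropped from Theorem \ref{local}, because the ball has realizations with degenerate corners (Remark \ref{example}). For bounded piecewise smooth domains, however, no assumption on the corners is needed.

\begin{theorem}\label{gap}
Let $\Omega\subset\C^n$, $n>1$, be a bounded pseudoconvex domain with piecewise $C^2$ boundary and at least one corner. Then $\inf_\Omega J_\Omega\le c_1c_{n-1}$. If the Bergman metric is Einstein, then $\partial\Omega$ has no strongly pseudoconvex point.
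\end{theorem}

\begin{theorem}\label{global}
Let $\Omega\subset\C^n$, $n>1$, be a bounded pseudoconvex domain with piecewise $C^\infty$ boundary. The following are equivalent:
\begin{enumerate}
\item[(a)] the Bergman metric is Einstein and $\partial\Omega$ has a strongly pseudoconvex point;
\item[(b)] the Bergman metric is Einstein and $\inf_\Omega J_\Omega>c_1c_{n-1}$;
\item[(c)] $\Omega$ is biholomorphic to $\B^n$.
\end{enumerate}
\end{theorem}

The product $\B^1\times\B^{n-1}$ shows that the constant $c_1c_{n-1}$ is optimal and that the strongly pseudoconvex point in (a) is needed. Theorem \ref{global} extends the theorem of \cite{HHLS} to boundaries with corners. Its proof uses that theorem once the corners have been excluded; our other theorems do not depend on it.

One would like to know whether a single strongly pseudoconvex point suffices when nothing is assumed about the rest of the boundary. We do not settle this in general, but we prove the following criterion. Call a relatively closed set $E\subset\B^n$ \emph{negligible} if it has measure zero and every $L^2$ holomorphic function on $\B^n\setminus E$ extends holomorphically to $\B^n$.

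\begin{theorem}\label{rough}
Let $\Omega\subset\C^n$, $n>1$, be a bounded pseudoconvex domain with an Einstein Bergman metric and a $C^2$ strongly pseudoconvex boundary point. Then $\Omega$ is biholomorphic to $\B^n$ minus a negligible set if and only if one of its Bergman representative maps is injective. This is always the case if $\Omega$ is quasi-circular and contains the origin.
\end{theorem}

Our tools come from several sources. The comparison of the values of $J_\Omega$ at a corner and at a strongly pseudoconvex point is the strategy of \cite{HJL}. Scaling of Bergman kernels goes back to \cite{Ra,BSY,KY}, and the cut-off in Proposition \ref{stab} is adapted from \cite[Lemma 7]{HHLS}. Section \ref{sec4} follows ideas of Pinchuk \cite{P}, who found boundary points of piecewise smooth domains at which a product of balls appears in the limit. Theorem \ref{rough} extends Yuan's moment argument for Reinhardt domains \cite{Yuan}. It uses a volume identity familiar from the study of Einstein submanifolds of projective space \cite{Hu,AL}.

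The proof of Theorem \ref{gap} runs as follows. We maximize $|z|^2$ over the set of corners, rather than over the whole boundary; a similar selection is made on the weakly pseudoconvex set in \cite{HHLS}. The maximum point is a nondegenerate corner. Nearby there is a nondegenerate corner whose normals are independent over $\C$, and it still has at least two faces. Approaching these faces at widely separated rates gives a product of at least two balls, whose invariant is smaller than that of $\B^n$.

\section{Preliminaries}

Let $A^2(\Omega)$ be the Bergman space of a domain $\Omega\subset\C^n$ and $K_\Omega(z,w)$ its reproducing kernel, so that
\begin{equation}\label{extremal}
K_\Omega(z,z)=\sup\{|f(z)|^2: f\in A^2(\Omega),\ \|f\|\le1\}.
\end{equation}
Let $\Omega^*$ be the set of points at which the $1$-jets of the functions in $A^2(\Omega)$ span $\C^{n+1}$. Its complement is the common zero set of the Wronskians of $(n+1)$-tuples in $A^2(\Omega)$. Hence $\Omega^*$ is either empty or connected and dense. If $\Omega$ is bounded, then $\Omega^*=\Omega$. On $\Omega^*$ we have the Bergman metric and the canonical invariant
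\[
g_{\alpha\bar\beta}=\frac{\partial^2\log K_\Omega(z,z)}{\partial z_\alpha\partial\bar z_\beta},\qquad
J_\Omega(z)=\frac{\det(g_{\alpha\bar\beta})}{K_\Omega(z,z)} .
\]
The function $J_\Omega$ is real analytic, biholomorphically invariant and multiplicative on products. Also
\begin{equation}\label{ric}
\Ric+g=-\partial\bar\partial\log J_\Omega .
\end{equation}
By analyticity, if $g$ is Einstein on a nonempty open set, then it is Einstein on $\Omega^*$.

\begin{definition}\label{def}
Let $s\in\{2,\infty\}$. We say that $\partial\Omega$ is \emph{piecewise $C^s$ at $p$} if there are a neighborhood $U$ of $p$ and real functions $\rho_1,\dots,\rho_m\in C^s(U)$, vanishing at $p$, such that
\[
\Omega\cap U=\{\rho_1<0,\dots,\rho_m<0\},\qquad d\rho_1\wedge\dots\wedge d\rho_m\ne0\ \text{ on }U .
\]
The hypersurfaces $\{\rho_j=0\}$ are the \emph{faces}, and $p$ is a \emph{corner} if $m\ge2$. Put
\[
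H_p=\bigcap_{j=1}^m\ker\partial\rho_j(p),\qquad
\LL_j(X)=\sum_{\alpha,\beta}\frac{\partial^2\rho_j}{\partial z_\alpha\partial\bar z_\beta}(p)X_\alpha\bar X_\beta .
\]
The corner is \emph{nondegenerate} if $\LL_1+\dots+\LL_m$ is positive definite on $H_p$. This includes the case $H_p=0$. The boundary is \emph{piecewise $C^s$} if it is so at each of its points.
\end{definition}

The number $m$ is determined by the tangent cone of $\Omega$ at $p$. The points where $\rho_j=0$ and all other $\rho_i$ are negative are smooth boundary points, and they accumulate at $p$. So if $\Omega$ is pseudoconvex, continuity gives
\begin{equation}\label{semi}
\LL_j\ge0\quad\text{on }\ker\partial\rho_j(p),\qquad 1\le j\le m .
\end{equation}
Nondegeneracy then means that no nonzero $X\in H_p$ satisfies $\LL_j(X)=0$ for all $j$.

\section{Localization and stability of the Bergman kernels}

We use H\"ormander's estimate \cite{Ho} in the following form; see \cite[Theorem A.1]{Bl}.

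\begin{proposition}\label{hormander}
Let $\Omega\subset\C^n$ be pseudoconvex and $\psi$ a smooth plurisubharmonic function on $\Omega$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le h\,i\partial\bar\partial\psi$, where $h\ge0$ is locally bounded and $\int_\Omega he^{-\psi}<\infty$. Then $\bar\partial\beta=\alpha$ has a solution with $\int_\Omega|\beta|^2e^{-\psi}\le\int_\Omega he^{-\psi}$.
\end{proposition}

Fix positive integers with $d_1+\dots+d_k=n$, allowing $k=1$. Write $x=(u_1,v_1,\dots,u_k,v_k)$ with $u_j\in\C$ and $v_j\in\C^{d_j-1}$, and put
\begin{equation}\label{model}
R_j=\re u_j+|v_j|^2,\qquad \D=\{R_1<0,\dots,R_k<0\}.
\end{equation}
Then $\D$ is biholomorphic to $\B^{d_1}\times\dots\times\B^{d_k}$, and $\overline\D=\{R_1\le0,\dots,R_k\le0\}$. We say that $\Omega$ \emph{scales to $\D$ along $\Psi_\nu$} if $\Psi_\nu:B(0,r_\nu)\to\C^n$ are injective holomorphic maps, $r_\nu\to\infty$, and
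\[
\Psi_\nu^{-1}(\Omega)=\{R_{1,\nu}<0,\dots,R_{k,\nu}<0\}
\]
for functions $R_{j,\nu}$ that converge to $R_j$ uniformly on compact subsets of $\C^n$.

\begin{proposition}\label{stab}
Let $\Omega$ be a possibly unbounded pseudoconvex domain that scales to $\D$ along $\Psi_\nu$. Then
\[
K_\nu(x,y):=K_\Omega(\Psi_\nu(x),\Psi_\nu(y))\,\det\Psi_\nu'(x)\,\overline{\det\Psi_\nu'(y)}
\]
converges to $K_\D(x,y)$ locally uniformly on $\D\times\D$.
\end{proposition}

\begin{proof}
If $G\Subset\D$ is a domain, then $\Psi_\nu(G)\subset\Omega$ for large $\nu$. By \eqref{extremal}, $K_\nu(x,x)\le K_G(x,x)$ on $G$. Hence the $K_\nu$ form a normal family. Exhausting $\D$ by the images of dilates of the product of balls gives $\limsup K_\nu(x,x)\le K_\D(x,x)$. A function holomorphic in $(x,\bar y)$ is determined by its values on the diagonal, so it remains to prove
\begin{equation}\label{lower}
\liminf_{\nu\to\infty}K_\nu(x^0,x^0)\ge K_\D(x^0,x^0)\qquad(x^0\in\D).
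\end{equation}

Let $f=K_\D(\cdot,x^0)/K_\D(x^0,x^0)^{1/2}$, which has norm $1$. It is a constant multiple of
\[
\prod_{j=1}^k\bigl(u_j+\bar u_j^0+2\langle v_j,v_j^0\rangle\bigr)^{-d_j-1}.
\]
The expression in the $j$-th bracket has real part $R_j(x)+R_j(x^0)-|v_j-v_j^0|^2$. So $f$ is holomorphic near $\overline\D$. The function $s=\sum_j\log|1-u_j|$ is pluriharmonic near $\overline\D$. On $\overline\D$ it is nonnegative, and it tends to $+\infty$ at infinity because $|v_j|^2\le|u_j|$ there.

Fix a ball $B_0\Subset\D$ centered at $x^0$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Fix also a smooth convex function $\eta$ that vanishes on $[3,\infty)$ and has $\eta''\ge1$ on $[1,2]$. Let $A>\sup_{B_0}s$ and $\sigma=s/A$. Choose $L$ so large that $\sigma>4$ on $\overline\D\cap\{|x|\ge L-1\}$, and put $D_\nu=\Psi_\nu^{-1}(\Omega)\cap B(0,L)$.

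Every limit point of a sequence $x_\nu\in D_\nu$ lies in $\overline\D$. Therefore, for large $\nu$, the functions $f$ and $\sigma$ are defined and uniformly bounded on $D_\nu$, and
\[
\sigma>-1\ \text{ on }D_\nu,\qquad \sigma>3\ \text{ on }D_\nu\cap\{|x|\ge L-1\}.
\]
Define $F$ and $\psi$ on $\Psi_\nu(D_\nu)=\Omega\cap\Psi_\nu(B(0,L))$ by
\[
(F\circ\Psi_\nu)\det\Psi_\nu'=\chi(\sigma)f,\qquad \psi\circ\Psi_\nu=\eta(\sigma).
\]
Both vanish outside the compact set $\Psi_\nu(\overline{B(0,L-1)})$, so they extend by zero to smooth functions on $\Omega$. We have $0\le\psi\le\eta(-1)$. Since $\sigma$ is pluriharmonic, $i\partial\bar\partial\eta(\sigma)=\eta''(\sigma)\,i\partial\sigma\wedge\bar\partial\sigma$. Thus $\psi$ is plurisubharmonic, and Proposition \ref{hormander} applies to $\alpha=\bar\partial F$ with
\[
(h\circ\Psi_\nu)\,|\det\Psi_\nu'|^2=\sup|\chi'|^2\,|f|^2\,\mathbf 1_{\{1\le\sigma\le2\}}
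\]
on $D_\nu$, and $h=0$ elsewhere. We obtain $\beta$ with $F-\beta\in A^2(\Omega)$ and
\[
\|\beta\|^2\le C\int_{D_\nu\cap\{s\ge A\}}|f|^2 ,
\]
where $C$ depends only on $\chi$ and $\eta$. As $\partial\D$ has measure zero, dominated convergence gives
\[
\limsup_\nu\|F\|\le1,\qquad
\limsup_\nu\|\beta\|\le\varepsilon_A:=\Bigl(C\int_{\D\cap\{s\ge A\}}|f|^2\Bigr)^{1/2}.
\]

For large $\nu$ the function $(\beta\circ\Psi_\nu)\det\Psi_\nu'$ is holomorphic on $B_0$. Its modulus at $x^0$ is therefore at most $|B_0|^{-1/2}\|\beta\|$. Testing \eqref{extremal} with $F-\beta$ gives
\[
\liminf_\nu K_\nu(x^0,x^0)^{1/2}\ge\frac{K_\D(x^0,x^0)^{1/2}-|B_0|^{-1/2}\varepsilon_A}{1+\varepsilon_A}.
\]
Since $\varepsilon_A\to0$ as $A\to\infty$, this proves \eqref{lower}.
\end{proof}

By the Cauchy estimates, all derivatives of $K_\nu$ converge as well. This gives the following.

\begin{corollary}\label{limit}
In Proposition \ref{stab}, let $x_\nu\to x\in\D$. Then $\Psi_\nu(x_\nu)\in\Omega^*$ for large $\nu$, and $J_\Omega(\Psi_\nu(x_\nu))\to c_{d_1}\cdots c_{d_k}$. Moreover $\Psi_\nu^*g\to g_\D$ and $\Psi_\nu^*\Ric\to-g_\D$ locally uniformly on $\D$.
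\end{corollary}

\section{Selection of a corner and scaling}\label{sec4}

In this section $\Omega\subset\C^n$ is pseudoconvex and $n>1$. At a corner $p$ we write $N=\{\rho_1=\dots=\rho_m=0\}$. This is a $C^2$ submanifold consisting of corners, and $H_q$ is the maximal complex subspace of $T_qN$ for $q\in N$.

\begin{lemma}\label{exposed}
Let $p$ be a corner, and let $\phi$ be a $C^2$ strongly plurisubharmonic function near $p$. If $\phi|_N$ has a local maximum at $p$, then $p$ is nondegenerate.
\end{lemma}

\begin{proof}
There are real numbers $\lambda_j$ such that $\tilde\phi=\phi-\sum\lambda_j\rho_j$ has a critical point at $p$. Since $\tilde\phi=\phi$ on $N$, the real Hessian of $\tilde\phi$ is nonpositive on $T_pN$. Let $0\ne X\in H_p$. Adding the values of this Hessian on $X$ and on $iX$ gives
\[
\sum_j\lambda_j\LL_j(X)\ge\sum_{\alpha,\beta}\phi_{\alpha\bar\beta}(p)X_\alpha\bar X_\beta>0 .
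\]
So some $\LL_j(X)$ is nonzero, and $\sum_j\LL_j(X)>0$ by \eqref{semi}.
\end{proof}

\begin{lemma}\label{generic}
Every neighborhood of a nondegenerate corner $p$ contains a nondegenerate corner at which the forms $\partial\rho_j$ of the faces through it are linearly independent over $\C$.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, all points of $N$ close to $p$ are nondegenerate. Among them choose a point $q$ at which the complex rank $r$ of $\partial\rho_1,\dots,\partial\rho_m$ is maximal. This rank is then constant on $N$ near $q$. After renumbering, $\partial\rho_1,\dots,\partial\rho_r$ are independent at $q$, and
\begin{equation}\label{relation}
\frac{\partial\rho_j}{\partial z_\alpha}=\sum_{i=1}^r a_{ji}\frac{\partial\rho_i}{\partial z_\alpha}\quad\text{on }N\text{ near }q\qquad(j>r,\ 1\le\alpha\le n).
\end{equation}
By Cramer's rule the $a_{ji}$ are $C^1$ functions on $N$.

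Let $X\in H_q$. The vector $\bar X=\sum\bar X_\beta\,\partial/\partial\bar z_\beta$ lies in the complexified tangent space of $N$. Apply it to \eqref{relation}, multiply by $X_\alpha$, and sum over $\alpha$. The terms containing $\bar Xa_{ji}$ vanish, because $\partial\rho_i(X)=0$. With the Levi forms taken at $q$, we get
\begin{equation}\label{levirel}
\LL_j(X)=\sum_{i=1}^r a_{ji}(q)\LL_i(X)\qquad(X\in H_q,\ j>r).
\end{equation}
Hence a common null vector of $\LL_1,\dots,\LL_r$ in $H_q$ is null for every $\LL_j$. It follows that $\LL_1+\dots+\LL_r$ is positive definite on $H_q=\bigcap_{i\le r}\ker\partial\rho_i(q)$.

Suppose that $r=1$. Then $a_{21}(q)$ is not real, since $d\rho_1\wedge d\rho_2\neq0$. As $\LL_1$ and $\LL_2$ are real valued, \eqref{levirel} forces $\LL_1=0$ on $H_q$. But $\dim H_q=n-1>0$ and $\LL_1$ is positive definite on $H_q$, a contradiction. Thus $r\ge2$.

The $d\rho_j$ are independent over $\mathbb R$. So there are points arbitrarily close to $q$ at which $\rho_1=\dots=\rho_r=0$ and $\rho_j<0$ for $j>r$. These are corners with $r$ faces. Complex independence and nondegeneracy hold there by continuity.
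\end{proof}

\begin{lemma}\label{scaling}
Let $p$ be a nondegenerate corner with $k$ faces, and suppose that $\partial\rho_1(p),\dots,\partial\rho_k(p)$ are linearly independent over $\C$. Then $\Omega$ scales to a domain \eqref{model} with $k$ factors, along maps $\Psi_\nu$ that converge to the constant $p$.
\end{lemma}

\begin{proof}
Assume $p=0$. Put $V_0=H_p$ and $V_j=\{X\in V_{j-1}:\LL_j(X)=0\}$. By \eqref{semi} these are complex subspaces, and $V_k=0$ by nondegeneracy. Choose complements $V_{j-1}=W_j\oplus V_j$ and put $d_j=1+\dim W_j$. Then
\[
H_p=W_1\oplus\dots\oplus W_k,\qquad d_1+\dots+d_k=n .
\]
The form $\LL_j$ is positive definite on $W_j$, so we may choose linear coordinates on $W_j$ in which $\LL_j(v_j)=|v_j|^2$. By \eqref{semi} and the Cauchy--Schwarz inequality, $V_j$ lies in the kernel of $\LL_j|_{H_p}$. Hence
\begin{equation}\label{flag}
\LL_j(v_1+\dots+v_k)=\LL_j(v_1+\dots+v_j)\qquad(v_i\in W_i).
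\end{equation}

Let $v(z)$ be the orthogonal projection of $z$ onto $H_p$, and put
\[
u_j(z)=2\sum_\alpha\frac{\partial\rho_j}{\partial z_\alpha}(0)z_\alpha+\sum_{\alpha,\beta}\frac{\partial^2\rho_j}{\partial z_\alpha\partial z_\beta}(0)z_\alpha z_\beta .
\]
Then $(u,v)$ are holomorphic coordinates near $0$. Taylor's formula gives
\begin{equation}\label{normal}
\rho_j=\re u_j+\LL_j(v)+O(|u||v|+|u|^2)+o(|v|^2).
\end{equation}

For $\delta,t\in(0,1)$ put $\epsilon_j=\delta t^{k-j}$. Let $\Psi_{\delta,t}$ send $x=(u_j,v_j)_j$ to the point with coordinates $(\epsilon_ju_j,\sqrt{\epsilon_j}\,v_j)_j$. Fix $t$ and let $\delta\to0$. On compact sets the error terms in \eqref{normal} are $o(\delta)$. So by \eqref{flag},
\[
\frac{\rho_j\circ\Psi_{\delta,t}}{\epsilon_j}\longrightarrow\re u_j+\LL_j\Bigl(v_j+\sum_{i<j}t^{(j-i)/2}v_i\Bigr)
\]
locally uniformly. As $t\to0$, the right side tends to $R_j$ locally uniformly.

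Now take $t_\nu=1/\nu$ for $\nu\ge2$. Choose $\delta_\nu$ so small that $\Psi_\nu=\Psi_{\delta_\nu,t_\nu}$ maps $B(0,\nu)$ into $U\cap B(p,1/\nu)$, and so that the error in the displayed limit is less than $1/\nu$ on $B(0,\nu)$.
\end{proof}

The same scaling with $k=1$ determines the value of $J_\Omega$ in the Einstein case. The result is known (see \cite{FW,HJL,HHL}); we include the short proof.

\begin{proposition}\label{const}
Suppose that $\Omega$ has a $C^2$ strongly pseudoconvex boundary point $q$, and that its Bergman metric is Einstein on a nonempty open subset of $\Omega^*$. Then $J_\Omega\equiv c_n$ on $\Omega^*$.
\end{proposition}

\begin{proof}
Let $z_\nu\in\Omega$ tend to a strongly pseudoconvex point, and let $q_\nu$ be a boundary point nearest to $z_\nu$. Introduce the coordinates $(u,v)$ of the last proof at $q_\nu$, with $k=1$. The expansion \eqref{normal} is uniform in $\nu$, because the second derivatives of the defining function are uniformly continuous.

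Since $z_\nu$ lies on the inner normal at $q_\nu$, we have $v(z_\nu)=0$ and $u(z_\nu)/\delta_\nu\to-1$, where $\delta_\nu=|u(z_\nu)|$. Thus $\Omega$ scales to $\{\re u+|v|^2<0\}$ along the maps $\Psi_\nu(u,v)=(\delta_\nu u,\sqrt{\delta_\nu}\,v)$, and $\Psi_\nu^{-1}(z_\nu)\to(-1,0)$. By Corollary \ref{limit}, $z_\nu\in\Omega^*$ for large $\nu$, $J_\Omega(z_\nu)\to c_n$, and the Einstein constant is $-1$.

By \eqref{ric}, $\varphi=\log(J_\Omega/c_n)$ is pluriharmonic on $\Omega^*$. By the previous paragraph, $\Omega^*$ contains all points of $\Omega$ near $q$, and $\varphi$ tends to $0$ at all boundary points near $q$. Use the coordinates \eqref{normal} at $q$. For small $r>0$ there is $r'>0$ such that $\rho_1>0$ on $\{|v|=r,\ |u|<r'\}$. So for $|a|<r'$, the slice $\Omega\cap\{u=a,\ |v|<r\}$ has its boundary in $\partial\Omega$. The maximum principle gives $\varphi=0$ on these slices. They fill a nonempty open set, and so $\varphi\equiv0$ on the connected set $\Omega^*$.
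\end{proof}

\section{Bergman--Einstein metrics on piecewise smooth domains}

\begin{lemma}\label{numbers}
If $d_1+\dots+d_k=n$, with $k\ge2$ and all $d_j\ge1$, then $c_{d_1}\cdots c_{d_k}\le c_1c_{n-1}<c_n$.
\end{lemma}

\begin{proof}
We have $c_d=e_1\cdots e_d$, where $e_i=\pi(1+1/i)^i$ is strictly increasing in $i$. Hence, for $a,b\ge1$,
\[
\frac{c_b}{c_1}=e_2\cdots e_b\le e_{a+1}\cdots e_{a+b-1}=\frac{c_{a+b-1}}{c_a}.
\]
Since also $e_1<e_{a+b}$, we get $c_ac_b\le c_1c_{a+b-1}<c_{a+b}$. The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{generic}, there are corners $p_l\to p$ to which Lemma \ref{scaling} applies. By Corollary \ref{limit}, each $p_l$ is a limit of points of $\Omega^*$ along which $J_\Omega$ tends to a product $c_{d_1}\cdots c_{d_k}$ with $k\ge2$. There are only finitely many partitions of $n$, so we may assume that the partition does not depend on $l$. A diagonal sequence and Lemma \ref{numbers} give the first assertion.

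If $\Omega$ had a strongly pseudoconvex point and an Einstein Bergman metric, Proposition \ref{const} would give $J_\Omega\equiv c_n$. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oneface}]
Suppose that $\LL_1$ is positive definite on $\ker\partial\rho_1(p)$. Then $p$ is nondegenerate by \eqref{semi}. The points near $p$ where $\rho_1=0$ and the other $\rho_j$ are negative are strongly pseudoconvex boundary points. Now apply Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The smooth points form an open subset of $\partial\Omega$, so the set $\Sigma$ of corners is compact. Let $p$ maximize $|z|^2$ on $\Sigma$. The manifold $N$ through $p$ lies in $\Sigma$, so $p$ is nondegenerate by Lemma \ref{exposed}. Both assertions now follow from Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Proposition \ref{const} and Lemma \ref{numbers} show that (a) implies (b).

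Assume (b). By Theorem \ref{gap} there are no corners, so $\partial\Omega$ is $C^\infty$. We now use \cite[Corollary 4]{HHLS}: \emph{a bounded pseudoconvex domain in $\C^n$, $n>1$, with $C^\infty$ boundary and Einstein Bergman metric is biholomorphic to $\B^n$.} This gives (c).

Assume (c). Then the Bergman metric is Einstein and $J_\Omega\equiv c_n$. By Theorem \ref{gap} the boundary is smooth, and a boundary point farthest from the origin is strongly pseudoconvex. This gives (a).
\end{proof}

\begin{remark}\label{example}
Let
\[
\Omega_0=\{(z,w)\in\C^{n-1}\times\C:\ \im w>|w|\,|z|^2\}.
\]
The map $(z,w)\mapsto(z\sqrt w,w)$ takes $\Omega_0$ biholomorphically onto the Siegel domain $\{\im w>|z|^2\}$. So $\Omega_0$ has an Einstein Bergman metric, and its boundary points with $\im w>0$ are strongly pseudoconvex. Near a point $(z,0)$ with $0<|z|<1$, the domain is given by
\[
\pm\frac{|z|^2}{\sqrt{1-|z|^4}}\,\re w-\im w<0 .
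\]
These points are corners, and they fill a piece of the complex hypersurface $\{w=0\}$. Thus nondegeneracy is needed in Theorem \ref{local}. A Cayley transform in $w$ makes the example bounded, so in Theorem \ref{gap} it is not enough that the boundary be piecewise smooth near one corner.

In $\C^2$ this is the only kind of corner that can occur. Indeed, let $\Omega\subset\C^2$ be pseudoconvex, with an Einstein Bergman metric and a strongly pseudoconvex point. By Theorem \ref{local}, $H_q\neq0$ at every corner $q$. Hence $m=2$ and $T_qN=H_q$, so $N$ is a complex curve.
\end{remark}

\section{Bergman--Einstein metrics on domains with rough boundary}

Let $\Omega$ be a bounded domain and $w\in\Omega$. Choose an orthonormal basis $f_0,f_1,\dots$ of $A^2(\Omega)$ such that $f_j(w)=0$ for $j\ge1$ and $df_j(w)=0$ for $j>n$. Up to a linear change of coordinates, the \emph{Bergman representative map} at $w$ is
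\[
b=(f_1/f_0,\dots,f_n/f_0):\ X\to\C^n,\qquad X=\{z\in\Omega:f_0(z)\ne0\}.
\]

\begin{proposition}\label{moment}
Suppose that $J_\Omega$ is a constant $c$ and that $b$ is injective on $X$. Then $c\le c_n$. If $c=c_n$, then $\Omega$ is biholomorphic to $\B^n$ minus a negligible set.
\end{proposition}

\begin{proof}
Write $K=K_\Omega(z,\xi)$. The equation $J_\Omega=c$ says that
\[
\det\begin{pmatrix}K&K_{\bar\xi}\\ K_z&K_{z\bar\xi}\end{pmatrix}=cK^{n+2}
\]
on the diagonal. Both sides are holomorphic in $(z,\bar\xi)$, so this holds on $\Omega\times\Omega$. Set $\xi=w$. The left side becomes $W(z)\overline{W(w)}$, where $W=f_0^{n+1}\det b'$ is the Wronskian of $f_0,\dots,f_n$. Also $K(z,w)=f_0(z)\overline{f_0(w)}$. Therefore
\[
\det b'(z)\,\overline{\det b'(w)}=c\,f_0(z)\overline{f_0(w)}\qquad(z\in X).
\]
Taking first $z=w$ and then moduli, we find
\begin{equation}\label{jac}
|\det b'|^2=c\,|f_0|^2 .
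\end{equation}

Let $Y=b(X)$. By \eqref{jac} and injectivity, $|Y|=c$ and $\int_Y|\zeta|^2=c\sum_{j=1}^n\|f_j\|^2=nc$. The ball $B=\{|\zeta|^2<n+1\}$ has volume $c_n$, and $\int_B|\zeta|^2=nc_n$. Comparing the integrals of $n+1-|\zeta|^2$ over $B$ and over $Y$ gives
\[
c_n-c=\int_{B\setminus Y}(n+1-|\zeta|^2)+\int_{Y\setminus B}(|\zeta|^2-n-1)\ge0 .
\]

Now let $c=c_n$. Both integrals vanish, so the open set $Y$ lies in $B$ and has full measure there. Square integrable holomorphic functions extend across $\{f_0=0\}$. Hence $K_Y$ is the transform of $K_\Omega$ under $b$. In particular $J_Y\equiv c_n$, and \eqref{jac} gives $K_Y(0,0)=1/c_n=K_B(0,0)$.

The function $\varphi=\log(K_Y/K_B)$, taken on the diagonal, is thus nonnegative and vanishes at $0$. It satisfies
\[
\varphi=\log\det g_Y-\log\det g_B=\operatorname{tr}\bigl(a\cdot(\varphi_{\alpha\bar\beta})\bigr),\qquad
a=\int_0^1\bigl((1-t)g_B+tg_Y\bigr)^{-1}dt>0 .
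\]
As $Y$ is connected, the strong maximum principle gives $\varphi\equiv0$. Since $A^2(B)$ is a closed subspace of $A^2(Y)$ with the same kernel, $A^2(Y)=A^2(B)$.

The bounded map $b^{-1}:Y\to\Omega$ therefore extends holomorphically to $G:B\to\C^n$. The bounded map $b$ extends holomorphically to $\Omega$, and it takes values in $B$ by the maximum principle. By continuity $G\circ b$ is the identity on $\Omega$. So $b$ maps $\Omega$ biholomorphically onto an open set between $Y$ and $B$, whose complement in $B$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Proposition \ref{const} gives $J_\Omega\equiv c_n$, so injectivity is sufficient by Proposition \ref{moment}. It is also necessary. Indeed, representative maps are biholomorphically invariant and are unchanged by removing a negligible set, and those of $\B^n$ are automorphisms followed by a dilation.

Finally, let $\Omega\ni0$ be quasi-circular. This means that it is invariant under $z\mapsto(e^{im_1\theta}z_1,\dots,e^{im_n\theta}z_n)$ for some positive integers $m_j$. We recall why its representative map at $0$ is injective (cf.\ \cite{Ya}). The weight spaces of the circle action on $A^2(\Omega)$ are mutually orthogonal and consist of weighted homogeneous polynomials. In particular $f_0$ is constant.

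Let $\Pi$ be the orthogonal projection onto the functions whose $1$-jet at $0$ vanishes. The functions $P_j=z_j-\Pi z_j$ span the same space as $f_1,\dots,f_n$. Since $\Pi$ commutes with the circle action, $\Pi z_j$ is a polynomial of weight $m_j$ without linear terms. It therefore involves only variables of weight less than $m_j$. So $(P_1,\dots,P_n)$ is a triangular automorphism of $\C^n$, and $b$ differs from it by an invertible linear map.
\end{proof}

\begin{remark}
The identity \eqref{jac} holds without injectivity. The two moment identities then count the image of $b$ with multiplicity, and the comparison with $B$ breaks down where $b$ covers part of $B$ more than once. We have not been able to exclude this for an arbitrary domain with one strongly pseudoconvex point.
\end{remark}

\end{document}
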